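\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\def\bfe{{\mathsf{e}}}
\def\bfE{{\mathsf{E}}}
\def\bfu{{\mathbf{u}}}
\def\bfx{{\mathbf{x}}}
\def\bfo{{\mathbf{0}}}

\begin{document}

\title[A short proof of the energy cascade]
{A short proof of the energy cascade in physical scales of the 3D
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Dascaliuc and Gruji\'c on the energy cascade in physical
scales is derived from the local energy balance for a single test
function. The cut-offs of a covering are added up before any estimate is
made, and both bounds on the averaged flux then follow from pointwise
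inequalities for their sum. The hypotheses, the inertial range and the
constants are those of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov's theory \cite{Kol} predicts that a turbulent flow has an
\emph{inertial range} of scales, across which the mean energy flux is
directed toward small scales and is comparable to the mean dissipation
rate. For the Navier-Stokes equations (NSE), a sufficient condition for
such a cascade in wave numbers was found in \cite{FMRT}. Dascaliuc and
Gruji\'c \cite[Theorem 4.1]{DG11} obtained a counterpart in
\emph{physical space}. They cover a ball of radius $R_0$ by balls of
radius $R$, and show that the mean flux into the small balls is
comparable to the dissipation rate whenever $R$ lies between a multiple
of the Taylor scale and $R_0$.

\medskip

The argument was later adapted to the vanishing viscosity limit
\cite{DG12} and to forced flows \cite{DG14}, and Leitmeyer \cite{L}
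streamlined the averaging in his work on the enstrophy cascade. In these
proofs the balance law is estimated on each element of the covering.
Averaging the estimates produces auxiliary energies and dissipation
rates at scale $R$. These are compared with their counterparts at scale
$R_0$, and the comparisons are substituted back.

Our goal is to do without this intermediate layer. The flux is linear in
the cut-off, so its ensemble average is, up to normalization, the flux
associated with \emph{one} function, the sum $w$ of the cut-offs. We
bound $w$ and $\Delta w$ pointwise (Lemma \ref{sum_lem}) and integrate
once (Proposition \ref{main_prop}). No energy or enstrophy at scale $R$
is ever defined, and the two sides of the cascade are obtained together.

\medskip

The simplification lies in the order of the steps; the analytic input is
that of \cite{DG11}. The closest earlier treatment is \cite{DG14}. There
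the inequality $\psi_0\le\sum\psi_i\le K_2\psi_0$ for the cut-offs is
recorded (in \cite{L} it is built into the definition of an ensemble),
and the normalizing factor is kept common to all terms, as it will be
here. Sums of cut-offs also appear in \cite[Lemma 3.1]{DG11}, to control
the anomalous flux, and in \cite[Lemma 2]{L}, to pass between scales.

\medskip

One point concerns the constants. In \cite{DG11}, the quantities
$|\partial_t\phi|$ and $\nu|\Delta\phi|$ are each bounded by
$\nu C_0R^{-2}\phi^{2\delta-1}$, and the same bound is then used for
their sum. That argument therefore gives the theorem with $2C_0$ in place
of $C_0$; the factor $2$ is present in \cite{DG14}. We prove the
statement as printed. For the lower bound this costs nothing. For the
upper bound we add a volume count (Lemma \ref{vol_lem}), which has no
other use. Everything that the original argument yields for this theorem
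follows without it (Remark \ref{const_rem}).

\section{Preliminaries}

Let $(\bfu,p)$ be a suitable weak solution \cite{S,CKN} of the NSE
\[
\partial_t\bfu-\nu\Delta\bfu+(\bfu\cdot\nabla)\bfu+\nabla p=0,
\qquad \nabla\cdot\bfu=0
\]
on $(0,\infty)\times\Omega$, where
$B(\bfo,3R_0)\subset\Omega\subset\mathbb{R}^3$. Thus
$\bfu\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $p\in L^{3/2}_{t,x}$, the
equations hold in distributions, and the defect
\begin{equation}\label{defect}
\mathcal{A}(\phi)=\iint\Bigl[\bigl(\tfrac12|\bfu|^2+p\bigr)\bfu\cdot\nabla\phi
-\nu|\nabla\otimes\bfu|^2\phi
+\tfrac12|\bfu|^2(\partial_t\phi+\nu\Delta\phi)\Bigr]\,d\bfx\,dt
\end{equation}
is nonnegative for every nonnegative
$\phi\in\mathcal{D}((0,\infty)\times\Omega)$.

All balls are open. Write $B=B(\bfo,R_0)$, and fix integers
$K_1,K_2\ge2$, as in \cite[Section 3]{DG11}.

\begin{defin}
Let $0<R\le R_0$. A covering of $B$ by balls $B_i=B(\bfx_i,R)$,
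$\bfx_i\in B$, $i=1,\dots,n$, is \emph{optimal} if
$(R_0/R)^3\le n\le K_1(R_0/R)^3$ and no point of $B$ lies in more than
$K_2$ of the balls $B(\bfx_i,2R)$.
\end{defin}

For such a covering we set
\[
s=\frac{R}{R_0}\le1,\qquad N=ns^3\in[1,K_1],\qquad m=\min\{n,K_2\}.
\]

We use the cut-offs of \cite[Section 2]{DG11}, and list only the
properties that we need. Fix $\frac12<\delta<1$ and $C_0>0$. The time
cut-off $\eta\in\mathcal{D}(0,2T)$ and the spatial cut-offs
$\psi_0,\psi_1,\dots,\psi_n\in\mathcal{D}(B(\bfo,2R_0))$ satisfy
\begin{equation}\label{eta}
0\le\eta\le1,\qquad |\eta'|\le\frac{C_0}{T}\,\eta^{\delta},
\end{equation}
\begin{equation}\label{psi}
0\le\psi_i\le\psi_0\le1,\qquad
|\Delta\psi_i|\le\frac{C_0}{R^2}\,\psi_i^{2\delta-1}\qquad(1\le i\le n).
\end{equation}
The function $\psi_0$ is the cut-off attached to $B$: it equals $1$ on
$B$, and $\psi_i=\psi_0$ if $B_i=B$. Finally, if $\bfx^*$ denotes the
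point of $\overline{B}$ nearest to $\bfx$, then
\begin{equation}\label{cone}
\psi_i(\bfx)=\psi_0(\bfx)\ \text{ if }\ \bfx^*\in B_i,\qquad
\psi_i(\bfx)=0\ \text{ if }\ \bfx^*\notin B(\bfx_i,2R).
\end{equation}
For $B_i\not\subset B$, (\ref{cone}) restates the conditions on cones
imposed in \cite{DG11}. For $B_i\subset B$, the requirement there is that
$\psi_i=1$ on $B_i$ and $\psi_i\in\mathcal{D}(B(\bfx_i,2R))$. This
implies (\ref{cone}), because $|\bfx^*-\bfx_i|\le|\bfx-\bfx_i|$.

\section{Energy, Enstrophy and Flux; the Summed Cut-off}

Let $\phi_i=\eta\psi_i$ for $0\le i\le n$. The mean energy and enstrophy
at the integral scale are
\[
\bfe=\frac{1}{TR_0^3}\iint\tfrac12|\bfu|^2\phi_0^{2\delta-1}\,d\bfx\,dt,
\qquad
\bfE=\frac{1}{TR_0^3}\iint|\nabla\otimes\bfu|^2\phi_0\,d\bfx\,dt.
\]
We assume $\bfE>0$, so that the Taylor scale $\tau_0=(\bfe/\bfE)^{1/2}$
is defined. The averaged flux and the averaged \emph{modified} flux at
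scale $R$ are
\[
\Phi_R=\frac{1}{nTR^3}\sum_{i=1}^n
\iint\bigl(\tfrac12|\bfu|^2+p\bigr)\bfu\cdot\nabla\phi_i\,d\bfx\,dt,
\qquad
\Psi_R=\Phi_R-\frac{1}{nTR^3}\sum_{i=1}^n\mathcal{A}(\phi_i).
\]

Now put
\[
w=\psi_1+\dots+\psi_n .
\]
Since (\ref{defect}) is linear in $\phi$ and $nR^3=NR_0^3$,
\begin{equation}\label{identity}
N\Psi_R=\frac{1}{TR_0^3}\iint\Bigl[\nu|\nabla\otimes\bfu|^2\,\eta w
-\tfrac12|\bfu|^2\,(\eta'w+\nu\eta\Delta w)\Bigr]\,d\bfx\,dt .
\end{equation}

\begin{lem}\label{sum_lem}
$\ \psi_0\le w\le m\psi_0\ $ and
$\ |\Delta w|\le mC_0R^{-2}\psi_0^{2\delta-1}$.
\end{lem}

\begin{proof}
The balls $B(\bfx_i,2R)$ are open, so the bound $m$ on their multiplicity
extends from $B$ to $\overline{B}$. By (\ref{cone}), at most $m$ of the
numbers $\psi_i(\bfx)$ are nonzero, and summing (\ref{psi}) gives the two
upper bounds.

The lower bound is clear if some $B_i$ equals $B$. Otherwise the $B_i$
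cover $\overline{B}$ except for a subset of finitely many circles on
$\partial B$. Then (\ref{cone}) gives $w\ge\psi_0$ almost everywhere, and
hence everywhere by continuity.
\end{proof}

The next lemma serves only to remove a factor $2$ from the upper
constant. It expresses the fact that smaller balls covering $B$ have to
protrude from it.

\begin{lem}\label{vol_lem}
$\ m\,(1+s^2/5)\le K_2N$.
\end{lem}

\begin{proof}
If $n=1$ or $N\ge6/5$, this is immediate. Otherwise $s^3=N/n<3/5$, so
$s<9/10$. Rescale to $R_0=1$. A sphere $|\bfx|=r\ge1$ can meet $B_i$ only
if $d_i=|\bfx_i|>1/10$. For these $i$, by the law of cosines, the
intersection has area $\pi r\,a_i(r)$, where
\[
a_i(r)=\bigl(s^2-(r-d_i)^2\bigr)_+/d_i .
\]
Each $a_i$ is $20s$-Lipschitz, and $\sum a_i(1)\ge4$ because the closed
balls cover the unit sphere. Counting the volume of the $B_i$ inside and
outside $B$,
\[
\frac{4\pi}{3}N\ge\frac{4\pi}{3}+\pi\int_0^\infty(4-20nsh)_+\,dh
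=\frac{4\pi}{3}+\frac{2\pi s^2}{5N}.
\]
Hence $N-1\ge3s^2/(10N)>s^2/5$, and it remains to use $m\le K_2$.
\end{proof}

\section{Energy Cascade}

Let $T\ge R_0^2/\nu$. Since $\eta,\psi_0\le1$ and $2\delta-1<\delta<1$,
(\ref{eta}) and Lemma \ref{sum_lem} give
\[
\phi_0\le\eta w\le m\phi_0,\qquad
|\eta'w+\nu\eta\Delta w|\le
m\nu C_0\Bigl(\frac1{R_0^2}+\frac1{R^2}\Bigr)\phi_0^{2\delta-1}.
\]
Inserting these bounds in (\ref{identity}) and using $\bfe=\tau_0^2\bfE$,
we obtain the following.

\begin{prop}\label{main_prop}
If $T\ge R_0^2/\nu$, then for every optimal covering at any scale
$0<R\le R_0$,
\begin{equation}\label{two_sided}
1-m(1+s^2)\frac{C_0\tau_0^2}{R^2}\ \le\ \frac{N\Psi_R}{\nu\bfE}\ \le\
m\Bigl[1+(1+s^2)\frac{C_0\tau_0^2}{R^2}\Bigr].
\end{equation}
\end{prop}

It remains to read off the constants. Let $0<\gamma<1$, and suppose that
\[
\frac{C_0\tau_0^2}{R^2}\le\theta,\qquad\text{where}\quad
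\theta=\frac{\gamma^2}{K_1K_2}<\frac14 .
\]
The left side of (\ref{two_sided}) is at least
$1-2\gamma^2/K_1\ge1-\gamma^2>0$, and $N\le K_1$. Since
$\theta\le(1+\theta)/5$, the right side is at most
$m(1+s^2/5)(1+\theta)$, which by Lemma \ref{vol_lem} is at most
$NK_2(1+\theta)$. Dividing by $N$ completes the proof of the cascade
theorem.

\begin{thm}[{\cite[Theorem 4.1]{DG11}}]\label{main_thm}
Let $T\ge R_0^2/\nu$, $0<\gamma<1$ and $c=(C_0K_1K_2)^{-1/2}$, and
suppose that $\tau_0<c\gamma R_0$. Then, for every $R$ with
\[
\frac{\tau_0}{c\gamma}\le R\le R_0
\]
and every optimal covering of $B(\bfo,R_0)$ at scale $R$,
\[
\frac{1-\gamma^2}{K_1}\,\nu\bfE\ \le\ \Psi_R\ \le\
K_2\Bigl[1+\frac{\gamma^2}{K_1K_2}\Bigr]\nu\bfE .
\]
\end{thm}

\begin{obs}\label{const_rem}
If Lemma \ref{vol_lem} is skipped, (\ref{two_sided}) and $N\ge1$ still
give the same range and the same lower bound, with the upper constant
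$K_2(1+2\theta)$. Applied with $\gamma/\sqrt2$ in place of $\gamma$, this
version already implies Theorem \ref{main_thm} with
$c=(2C_0K_1K_2)^{-1/2}$. That is what the argument of \cite{DG11} gives
once the two derivative terms are added, and it agrees with the form of
the hypothesis displayed in \cite[Remark 4.2]{DG11}.
\end{obs}

\begin{obs}
The same function $w$ controls the unmodified flux. Both $\eta w$ and
$K_2\phi_0-\eta w$ are nonnegative test functions, so
\[
0\le\Phi_R-\Psi_R=\frac{\mathcal{A}(\eta w)}{NTR_0^3}
\le K_2\,\frac{\mathcal{A}(\phi_0)}{TR_0^3}.
\]
This is \cite[Lemma 3.1]{DG11} with the constant $K_2$, obtained by the
positivity argument of \cite{DG14}. In particular, the lower bound of
Theorem \ref{main_thm} always holds for $\Phi_R$, and so does the upper
bound if the solution satisfies the local energy equality.
\end{obs}

\end{document}
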